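# A short proof that the Ordered Self-Cycle fragments are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elad and Shoham showed that six Ordered Self-Cycle fragments of first-order logic are decidable, by constructing symbolic models for each of them. We give a short, self-contained proof. Two syntactic reductions turn the six order axioms into one, and for that one, satisfiability is a closure condition on a finite set of finite trees. The proof uses no automata and no decidable background theory. It also yields the symbolic model property, and an optimal exponential-time algorithm for the one-sorted fragments.

## 1. Introduction

### The theorem

We work in many-sorted first-order logic with equality, with a distinguished sort $s$ and a binary relation $\prec$ on it. Write $a\preceq b$ for $a\prec b\lor a=b$. The order axioms are the following.

- **tot**: $\prec$ is a strict linear order.
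- **pref**: $\prec$ is a strict partial order in which the points below any given point form a chain. We call such an order a *forest*.
- **succ**: $\forall x\exists y\,(x\prec y\land\forall z\,(x\prec z\to y\preceq z))$.
- **prosucc**: succ, together with $\forall x\,(x\prec f(x))$ for each function symbol $f\colon s\to s$.
- **pred** and **regpred**: succ and prosucc with the order reversed.

Take a sentence $\varphi$ in negation normal form. Its *alternation graph* has the sorts as vertices. It has an edge $r\to r'$ if some function symbol has an argument of sort $r$ and values of sort $r'$, or if an existential quantifier of sort $r'$ lies in the scope of a universal quantifier of sort $r$.

The fragment $\mathrm{OSC}[\alpha]$ of [ES] consists of the sentences $\alpha\land\varphi$ such that:

1. $\varphi$ uses only one variable, $x$, of sort $s$.
2. Function and relation symbols other than $\prec$ have at most one argument of sort $s$.
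3. The only cycles in the alternation graph are loops at $s$. The only edges leaving $s$ are loops arising from function symbols.
4. All nested function terms of sort $s$ are ground.

**Theorem 1** (the main theorem of [ES]). *Satisfiability in $\mathrm{OSC}[\alpha]$ is decidable when $\alpha$ is any of*

$$\text{tot},\quad \text{tot}\land\text{prosucc},\quad \text{tot}\land\text{regpred},\quad \text{pref},\quad \text{pref}\land\text{prosucc},\quad \text{pref}\land\text{regpred}.$$

### Previous work

The case tot is due to Elad, Padon and Shoham [EPS]. The other five are due to Elad and Shoham [ES], whose proof is the only published one I know. It turns an arbitrary model into a *symbolic* model, described in integer arithmetic or in a theory of strings. The construction separates several kinds of atoms, divides the model into segments, designs an order and function terms for each kind of segment, and is then adapted to each axiom. Decidability follows from the decidability of the base theory and the completeness theorem. The resulting procedure for pref has no elementary time bound.

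As printed, two steps of that construction also need repair.

- Consider the five-point forest with $a_1\prec c_1$, $a_2\prec c_2$ and an isolated point $b$, where $c_1,c_2$ are the constants. The inter-segment rule of [ES, §5.3] puts the nodes of $a_1$ and $a_2$ below the node of $b$, but leaves them incomparable. This violates pref.
- The spanning segments used for pref ∧ prosucc in [ES, §5.5] have points with several immediate successors. This violates succ.

Decidability can also be derived from Rabin's tree theorem [R]. After Lemma 6 below, one replaces each $f(x)$ by an existentially quantified variable and interprets countable labelled forests in the binary tree. This only moves the difficulty into a much deeper theorem, and we do not use it.

### What is new

Sections 2 and 3 prove Theorem 1 in full, without using any result from the papers cited. There are two simplifications.

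- **One order instead of six.** The successor and predecessor axioms need only be imposed at the constants (Lemma 4). A linear order is a forest with a top point removed (Lemma 5).
- **One extension lemma instead of segments.** Once greatest lower bounds are recorded, a single lemma places all function values (Lemma 2). All atoms are then preserved for the same reason, namely that embeddings preserve them.

Section 4 gives two by-products. The first is the symbolic model property of [ES], over one fixed theory of strings for all six fragments. The second is that the one-sorted fragments $\mathrm{OSC}^\star[\alpha]$ are EXPTIME-complete, which to my knowledge is new.

The underlying ideas are classical. Lemma 2 is an explicit form of the amalgamation property of finite meet-trees; see [KRS] for this and for the completion of a tree by cuts. Amalgamation of trees was used for decidability in [BST]. The closure condition is type elimination in the style of Pratt [P], which has been combined with amalgamation-like properties in description logic [BDK].

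## 2. The core case

A *basic sentence* is a one-sorted sentence $\forall x\,\psi$ of the following kind. Its signature consists of $\prec$, a nonempty finite set $C$ of constants, a finite set $F$ of unary functions, and finitely many unary predicates. The formula $\psi$ is quantifier-free, and all its terms lie in

$$T=C\cup\{x\}\cup\{f(x):f\in F\}.$$

Fix a basic sentence. In this section we decide whether $\text{pref}\land\forall x\,\psi$ is satisfiable.

### Trees

A *colour* is a set of unary predicates. Number the colours $0,\dots,m-1$.

A *tree* is a forest in which every point has a colour and any two points $a,b$ have a greatest lower bound, their *meet* $a\sqcap b$. A nonempty finite tree is just a coloured rooted tree, with the root at the bottom. An *embedding* is an injection that preserves meets and colours. It preserves and reflects the order, since $a\preceq b$ iff $a\sqcap b=a$.

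Let $\langle X\rangle$ be the closure of a set $X$ under meets. A meet $a_1\sqcap\dots\sqcap a_k$ equals the least of the points $a_1\sqcap a_i$, because these lie on the chain below $a_1$. Hence $|\langle X\rangle|\le|X|^2$.

We build one tree $U=\bigcup_n U_n$ in stages. Let $U_0$ be a single point. To obtain $U_n$ from $U_{n-1}$, add two points for every $a\in U_{n-1}$:

- a point $a_n^-$ immediately below $a$, that is, between $a$ and its parent, or as a new root if $a$ is the root;
- a leaf $a_n^+$ whose parent is $a$.

Points created at stage $n$ get colour $n \bmod m$. Neither operation changes the meets of old points, so $U$ is a tree. For $a,z\in U_{n-1}$ we have

$$a_n^-\sqcap z=\begin{cases}a_n^-&\text{if }a\preceq z,\\ a\sqcap z&\text{otherwise,}\end{cases}\qquad\qquad a_n^+\sqcap z=a\sqcap z.\tag{1}$$

**Lemma 2.** *Let $B$ be a finite tree and let $A\subseteq B$ be closed under meets. Every embedding $h\colon A\to U$ extends to an embedding $B\to U$.*

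*Proof.* If $A$ is empty, begin by sending any point of $B$ to a point of the same colour. So let $A$ be nonempty and let $b$ be minimal in $B\setminus A$. By induction it suffices to show that $A\cup\{b\}$ is closed under meets and that $h$ extends to it.

*Case −: some point of $A$ lies above $b$.* Let $a\in A$ be the meet of all such points, and let $z\in A$. If $a\preceq z$, then $b\sqcap z=b$. Otherwise $b\not\preceq z$ by the choice of $a$. The points $b$ and $a\sqcap z$ lie on the chain below $a$, so $a\sqcap z\preceq b$. Therefore $b\sqcap z=a\sqcap z$.

*Case +: no point of $A$ lies above $b$.* Then $b\sqcap z\prec b$ for all $z\in A$. So $b$ has a parent $a$, and $b\sqcap z=a\sqcap z$ for all $z\in A$. By the minimality of $b$, we have $a\in A$.

In both cases $A\cup\{b\}$ is closed under meets. Choose $n$ such that $h(A)\subseteq U_{n-1}$ and $n \bmod m$ is the colour of $b$. Put $h(b)=h(a)_n^{\pm}$, with the sign of the case. This point is outside $h(A)$ and has the right colour, and meets are preserved by (1). ∎

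### A finite criterion

Suppose that each constant in $C$ names a point of some tree. The *type* of a point $b$ of that tree is the isomorphism class of $\langle C\cup\{b\}\rangle$, with $b$ and each constant marked. Embeddings that respect the constants preserve types.

A *tile* is a tree $B$ with points $t^B$ for $t\in T$, not necessarily distinct, such that:

- $B=\langle\{t^B:t\in T\}\rangle$;
- $\psi$ is true when each term $t$ is read as $t^B$ and the predicates are read from the colours.

The *centre* of the tile is $x^B$. A set $S$ of tiles is *closed* if, for every $B\in S$ and $t\in T$, the type of $t^B$ is the type of the centre of some tile in $S$.

**Proposition 3.** *The sentence $\text{pref}\land\forall x\,\psi$ is satisfiable iff there is a nonempty closed set of tiles.*

*Proof.* (⇒) Let $M$ be a model. Consider the downward-closed chains of $M$, including the empty one, ordered by inclusion. They form a forest, because two initial segments of a chain are comparable, and meets are given by intersection. The map $a\mapsto\{b:b\preceq a\}$ identifies $M$ with a suborder. Colour each point of $M$ by the predicates it satisfies, and colour the other points arbitrarily. This gives a tree $\widehat M\supseteq M$.

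For $a\in M$, the values of the terms of $T$ at $x=a$ generate a tile $B_a\subseteq\widehat M$ with centre $a$. Each of these values $b$ lies in $M$, so it is the centre of $B_b$. Its type is the same in $B_a$, in $\widehat M$ and in $B_b$. Hence $\{B_a:a\in M\}$ is closed.

(⇐) Let $S$ be nonempty and closed. By Lemma 2, embed one tile of $S$ in $U$, and let the constants name their images. Define

$$N=\{u\in U: u\text{ has the type of the centre of some tile in }S\}.$$

Give $N$ the order and colours of $U$. Then $N$ is a forest, and it contains the constants because $S$ is closed.

For $u\in N$, choose $B\in S$ whose centre has the type of $u$. This gives an embedding $\langle C\cup\{x^B\}\rangle\to U$ that respects the constants and sends $x^B$ to $u$. By Lemma 2, extend it to $h_u\colon B\to U$, and set

$$f^N(u)=h_u\big(f(x)^B\big)\qquad(f\in F).$$

This point has the type of $f(x)^B$, so it lies in $N$ because $S$ is closed.

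At $x=u$, every term $t\in T$ now has the value $h_u(t^B)$. Since $\psi$ holds in $B$ and $h_u$ is an embedding, $\psi$ holds at $u$. So $N$ is a model. ∎

A tile has at most $|T|^2$ points. We can therefore list all tiles up to isomorphism and test each set of them for closure. So **satisfiability of $\text{pref}\land\forall x\,\psi$ is decidable.**

## 3. Reduction to the core case

**Lemma 4** (successors matter only at constants). *Let $\beta\in\{\text{tot},\text{pref}\}$ and let $\forall x\,\psi$ be basic. Take a new constant $c'$ for each $c\in C$, and put*

$$\psi'=\psi\land\bigwedge_{c\in C}\big(c\prec c'\land(c\prec x\to c'\preceq x)\big).$$

*Then $\beta\land\text{succ}\land\forall x\,\psi$ is satisfiable iff $\beta\land\forall x\,\psi'$ is. The same holds for pred, with the order reversed in the new conjuncts.*

*Proof.* (⇒) Interpret $c'$ as the successor of $c$.

(⇐) Let $M\models\beta\land\forall x\,\psi'$. Replace every point not named by a constant of $C$ with a copy of $\mathbb N$:

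$$N=\{(a,n)\in M\times\mathbb N:\ n=0\text{ if }a=c^M\text{ for some }c\in C\}.$$

Let $(a,n)\prec(b,k)$ iff $a\prec b$, or $a=b$ and $n<k$. The pairs lying over any chain of $M$ form a chain, so $N\models\beta$. The successor of $(c^M,0)$ is $(c'^M,0)$, and the successor of any other point $(a,n)$ is $(a,n+1)$. So $N\models\text{succ}$.

Give $(a,n)$ the colour of $a$, put $c^N=(c^M,0)$, and define

$$f^N(a,n)=\begin{cases}(a,n)&\text{if }f^M(a)=a,\\ (f^M(a),0)&\text{otherwise.}\end{cases}$$

Fix $(a,n)\in N$. Consider the injection $M\to N$ that sends $a$ to $(a,n)$ and every other $b$ to $(b,0)$. It preserves and reflects the order and the predicates. It sends the value of each $t\in T$ at $a$ to its value at $(a,n)$. So $\psi$ holds at $(a,n)$.

For pred, use $\{0,-1,-2,\dots\}$ in place of $\mathbb N$. The predecessor of $(c^M,0)$ is then $(c'^M,0)$, and that of any other point $(a,n)$ is $(a,n-1)$. The rest is unchanged. ∎

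**Lemma 5** (from lines to forests). *Let $\forall x\,\psi$ be basic, let $e$ be a new constant, and put*

$$\psi'=\bigwedge_{c\in C}c\prec e\ \land\ \Big(x=e\ \lor\ \big(\psi\land\bigwedge_{t\in T}t\prec e\big)\Big).$$

*Then $\text{tot}\land\forall x\,\psi$ is satisfiable iff $\text{pref}\land\forall x\,\psi'$ is.*

*Proof.* (⇒) Add a new greatest point $e$, fixed by all functions.

(⇐) All points are $\preceq e$, so the forest is a chain. The points other than $e$ include the constants of $C$, are closed under the functions, and satisfy $\psi$. ∎

It remains to remove the other sorts. This step is routine, and follows the reduction sketched in [ES, §4.3].

**Lemma 6** (normal form). *From a sentence $\varphi$ satisfying conditions 1–4, one can compute finitely many basic sentences $\forall x\,\psi_i$ with the following property. For every sentence $\alpha$ that mentions only $s$ and $\prec$, the sentence $\alpha\land\varphi$ is satisfiable iff some $\alpha\land\forall x\,\psi_i$ is.*

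*Proof.* Call the sorts other than $s$ *small*. Add a constant of each sort.

*Skolemize.* Work from the outside in, and give the Skolem function for $\exists v\,\theta$ only the free variables of that subformula as arguments. The variable $x$ is never among them: this follows from condition 3 if $v$ has a small sort, and is clear if $v=x$. So Skolem functions have no argument of sort $s$, and they add no edge to the alternation graph. The sentence is now universal. By conditions 2–4, terms of small sort have no subterm of sort $s$, and every term containing $x$ has the form $x$ or $f(x,\bar t)$ with $\bar t$ of small sorts.

*Remove the small sorts.* By condition 3 there are only finitely many ground terms of small sort, and we can list them. Restricting the small sorts of a model to the values of these terms gives a substructure with the same order. This is again a model. So we may branch over finitely many finite interpretations of the small sorts and of the symbols that involve only them.

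In each branch, expand the quantifiers over small sorts into conjunctions, and evaluate the terms and atoms that involve only small sorts. Treat each remaining symbol other than $\prec$ as a family of symbols, one for each value of its small arguments. By condition 2, these are constants, unary functions and unary predicates on $s$.

*Flatten ground terms.* While a term $f(c)$ occurs with $c$ a constant, replace it by a new constant $d$ and add the conjunct $\forall x\,(x=c\to f(x)=d)$. Afterwards all terms have the form $c$, $x$ or $f(x)$.

*Extract the quantifiers.* In the current sentence $\chi$, an innermost subformula $\forall x\,\theta$ has no free variables and occurs positively. Hence $\chi$ is equivalent to

$$\chi[\text{false}]\ \lor\ \big(\forall x\,\theta\land\chi[\text{true}]\big),$$

where the brackets indicate replacement of that subformula. Repeat inside $\chi[\text{false}]$ and $\chi[\text{true}]$, and distribute $\land$ over $\lor$. A conjunction of basic sentences is equivalent to a basic sentence, so we obtain a disjunction of basic sentences. ∎

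**Proof of Theorem 1.** If $\alpha$ has conjuncts $\forall x\,(x\prec f(x))$ or $\forall x\,(f(x)\prec x)$, move them into $\varphi$. This preserves conditions 1–4, and it would do so even if they were imposed on functions with additional arguments of small sorts. What remains of $\alpha$ mentions only $\prec$.

Pass to basic sentences by Lemma 6. Remove succ or pred by Lemma 4, and replace tot with pref by Lemma 5. Decide the resulting sentences by Proposition 3. ∎

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### Symbolic models

Let $W$ be the structure of finite words over $\{-,0,+\}$. It has the empty word, the functions that append a letter, the prefix order, and a unary predicate for each regular language. Its theory is the string theory STR of [ES] on three letters, and it is decidable [BLSS].

Call a structure *definable* if its domains, its relations and the graphs of its functions are first-order definable in $W$. As in [ES, §5.3], we allow definable functions to be used as terms. A definable structure is then a symbolic structure in the sense of [ES], with one node per sort.

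**Corollary 7** (symbolic model property). *Every satisfiable sentence in the six fragments has a definable model.*

*Proof.* We check that the models built above can be chosen definable.

*The tree $U$.* Name the point of $U_0$ by the empty word. Name $a_n^\pm$ by padding the name of $a$ with zeros to length $n-1$ and appending the sign. Then $U$ is the set of words that do not end in $0$, and the colour of a word is its length modulo $m$.

Order the letters by ${-}<0<{+}$, and ignore trailing zeros. For $a,b\in U_{n-1}$ padded to length $n-1$, the construction gives

$$ai\prec bj\iff(a=b\text{ and }i<j)\ \text{ or }\ (a\prec b\text{ and }i\ne{+}).$$

By induction, $u\prec v$ iff $u0^\omega$ has the smaller letter at the first position where it differs from $v0^\omega$, and $u$ has no $+$ after that position. This is first-order in $W$, with positions represented by prefixes. Indeed, $w$ is a prefix of $u0^\omega$ iff $w$ and $u$ are comparable in the prefix order and every prefix of $w$ that properly extends $u$ ends in $0$. So the order, the meets and the colours of $U$ are definable.

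*The model of Proposition 3.* Having a given type is a finite condition on equalities and colours of meets. So $N$ is definable, and so is the choice of the first suitable tile $B$ for $u$.

Fix $B$. On $\langle C\cup\{x^B\}\rangle$, the values of $h_u$ are meets of $u$ and the constants, so they are definable from $u$. In Lemma 2, the successive choices of $b$, $a$ and the sign do not depend on $h$, so we fix them in advance. Each new value has the form $h_u(a)\,0^k\pm$. Take the least $k$ for which the enlarged map is an embedding. This choice is first-order, because the words $h_u(a)\,0^k$ form a definable chain in the prefix order. Thus each $f^N$ is definable.

*The reductions.* Undoing Lemma 5 deletes one point. To undo Lemma 4, code $(a,n)$ by the word $a\,0^{|n|}$. Then $a$ is the longest prefix that does not end in $0$, and points with the same $a$ are compared by the prefix order or its reverse. Undoing Lemma 6 adds finite sorts and reassembles symbols by finite case distinctions. Each step preserves definability. ∎

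For the three linear fragments, [EPS] and [ES] describe their models in integer arithmetic rather than with strings. We do not reprove that refinement, which is not part of Theorem 1 or of the definition of the symbolic model property.

### Complexity

The fragment $\mathrm{OSC}^\star[\alpha]$ of [ES] consists of the sentences $\alpha\land\varphi$ in which $\varphi$ is a positive Boolean combination of basic sentences. (We may always add an unused constant.)

**Corollary 8.** *For each of the six axioms $\alpha$, satisfiability in $\mathrm{OSC}^\star[\alpha]$ is EXPTIME-complete.*

*Proof.* *Upper bound.* Only the last step of Lemma 6 is needed. Together with Lemmas 4 and 5, it gives exponentially many basic sentences of polynomial size. A tile has a description of polynomial size, so there are exponentially many tiles. Start with all of them, and repeatedly delete any tile that violates the closure condition for the current set. No member of a closed set is ever deleted, so the process ends with the largest closed set. This takes exponential time.

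*Lower bound.* Given multimodal formulas $\gamma,\delta$ in negation normal form, it is EXPTIME-hard to decide whether some Kripke model satisfies $\gamma$ everywhere and $\delta$ somewhere. This is $\mathcal{ALC}$ satisfiability with a general TBox [BHLS, Ch. 5].

Take a predicate $P_\theta$ for each subformula $\theta$, and a function $f_{r,\theta}$ for each subformula $\Diamond_r\theta$. Let $\psi$ be the conjunction of $P_\gamma(x)$, $P_\delta(c)$ and all clauses of the following forms:

- $P_{\neg p}(x)\to\neg P_p(x)$;
- $P_{\theta\circ\eta}(x)\to\big(P_\theta(x)\circ P_\eta(x)\big)$, for $\circ\in\{\land,\lor\}$;
- $P_{\Diamond_r\theta}(x)\to P_\theta(f_{r,\theta}(x))$;
- $P_{\Diamond_r\theta}(x)\land P_{\Box_r\eta}(x)\to P_\eta(f_{r,\theta}(x))$.

A Kripke model gives a model of $\forall x\,\psi$ by choosing witnesses. Conversely, given a model of $\forall x\,\psi$, draw an $r$-edge from $a$ to $f_{r,\theta}(a)$ whenever $P_{\Diamond_r\theta}(a)$ holds. By induction, $P_\theta(a)$ implies that $\theta$ holds at $a$.

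It remains to see that adding $\alpha$ does not affect satisfiability. The formula $\psi$ contains neither $=$ nor $\prec$. So any model $M$ gives a model on $M\times\mathbb N$, with $c=(c^M,0)$, $f(a,n)=(f^M(a),n+1)$, and predicates read from the first coordinate. Well-order this set level by level. The result satisfies tot ∧ prosucc, and its reverse satisfies tot ∧ regpred. Each of the six axioms follows from one of these two. ∎
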